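# On the kernel of Jannsen's cycle map for geometrically rational varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a finitely generated field of characteristic zero, $\ell$ a prime and $d\ge 2$. We prove that Jannsen's map $CH^2(X)\to H^4_{\rm cont}(X,\mathbb Z_\ell(2))$ fails to be injective on $\ell$-primary torsion for some smooth projective geometrically rational $d$-fold $X/k$ if and only if $k$ is not a number field and $\ell\le d+1$. For surfaces we also treat arbitrary fields of characteristic zero. Finally, we construct geometrically rational varieties over $\mathbb Q$ of dimension $\max(3,\ell)$, with rational points, carrying arbitrarily many $\ell$-torsion zero-cycles with trivial class.

## 1. Introduction

The papers of Scavia and Suzuki [SS23], Alexandrou and Schreieder [AS23], Colliot-Thélène and Scavia [CTSc22] and Kahn [Kah23] deal with the following question. Let $X$ be a smooth projective variety over a finitely generated field $k$. Is Jannsen's cycle map [Jan88]
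$$\mathrm{cl}^i\colon CH^i(X)\to H^{2i}_{\rm cont}(X,\mathbb Z_\ell(i))$$
injective on the $\ell$-primary torsion subgroup $CH^i(X)\{\ell\}$?

We consider it for rationally connected varieties in characteristic zero. Write $\mathrm{Ker}_\ell(X)$ for the kernel of $\mathrm{cl}^2$ on $CH^2(X)\{\ell\}$. The closest earlier results are the following.

(a) [SS23, Thm. 6.3] For each $\ell$, one has $\mathrm{Ker}_\ell(X)\ne0$ for certain norm varieties of dimension $\ell^2-1$ over fields $F(t)$, with $F$ a global field.

(b) [CTSc22, Thm. 5.3] One has $\mathrm{Ker}_2(X)\neq 0$ for a geometrically rational surface over $\mathbb Q(\sqrt{-p})(t)$, where $p\ge5$ is a prime congruent to $-1$ modulo $3$. The surface comes from [CTSa83], and the proof needs a ground field of cohomological dimension $3$.

(c) For $X$ rationally connected, $\mathrm{Ker}_\ell(X)=0$ if $X$ has a zero-cycle of degree $1$ or if $\mathrm{cd}(k)\le2$ (Saito [Sai91]). Wittenberg proved the same vanishing over all number fields for a class of varieties containing the geometrically rational surfaces [CTSc22, Rem. 4.12].

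These results do not say for which fields, primes and dimensions injectivity holds. We give the complete answer.

**Theorem A.** *Let $k$ be a finitely generated field of characteristic zero, $\ell$ a prime and $d\geq2$. The following are equivalent.*

1. *$\mathrm{Ker}_\ell(X)\ne0$ for some smooth projective geometrically rational $k$-variety $X$ of dimension $d$.*
2. *$\mathrm{Ker}_\ell(X)\ne0$ for some smooth projective rationally connected $k$-variety $X$ of dimension $d$.*
3. *The field $k$ is not a number field, and $\ell\le d+1$.*

Thus (b) holds over every finitely generated transcendental extension of $\mathbb Q$, and for $\ell=3$ as well. For odd $\ell$, the dimension $\ell^2-1$ in (a) drops to the optimal value $\ell-1$. For instance, if $K=\mathbb Q(\cos\frac{2\pi}9)$, the cubic surface
$$27\,N_{K/\mathbb Q}(\xi)+8\,\mathrm{Tr}_{K/\mathbb Q}(\xi)^3=t\,w^3$$
over $\mathbb Q(t)$ has $\mathrm{Ker}_3\ne0$.

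For surfaces, finite generation can be dropped.

**Theorem B.** *Let $k$ be any field of characteristic zero.*

1. *If $X/k$ is a smooth projective geometrically rational surface, then $\mathrm{Ker}_\ell(X)$ is killed by $6$.*
2. *Let $\ell\in\{2,3\}$. Then $\mathrm{Ker}_\ell(X)=0$ for all such surfaces over all finite extensions of $k$ if and only if $\mathrm{cd}_\ell(k(\sqrt{-1}))\le2$.*

For zero-cycles in dimension at least $3$, injectivity fails even over number fields and in the presence of rational points.

**Theorem C.** *Let $k$ be a finitely generated field of characteristic zero, $\ell$ a prime, $r\ge1$ and $d=\max(3,\ell)$. There are a smooth projective geometrically rational $\mathbb Q$-variety $V$ of dimension $d$ and points $x_0,\dots,x_r\in V(\mathbb Q)$ such that the cycles $x_j-x_0$ generate a subgroup $(\mathbb Z/\ell)^r$ of $CH^d(V_k)$ on which $\mathrm{cl}^d$ vanishes.*

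The introduction of [CTSc22] asks about injectivity over number fields for $(\dim X,i)=(2,2)$, $(3,2)$ and $(3,3)$. For rationally connected varieties, the answers are therefore yes, yes and no. The model for Theorem C is the $2$-torsion found by Parimala and Suresh [PS95] on quadric fibrations over a $p$-adic field. The threefold with a rational point in [AS23, Thm. 1.5], which also starts from their work, is not rationally connected.

The paper is organized as follows. In §2 we produce divisible symbols in Galois cohomology. In §3 we express $\mathrm{Ker}_\ell(X)$ in terms of the divisible classes split by $k(X)$. The roles of divisibility and of the decomposition of the diagonal in this question were brought out by Kahn [Kah23]. The varieties are constructed in §4 for $\ell\ge5$ and in §5 for $\ell\le3$. Theorems A and B are proved in §6, and Theorem C in §7.

We do not know whether $\mathrm{Ker}_\ell(X)$ is always finite in the setting of Theorem A, nor whether the dimension in Theorem C is optimal for $\ell\ge5$.

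**Notation.** Ground fields have characteristic zero. We write $G=\mathrm{Gal}(\bar k/k)$ and $\bar X=X\times_k\bar k$. Rational connectedness is meant over $\bar k$. The maximal divisible subgroup of an abelian group $A$ is $A_{\rm div}$. The prime $\ell$ being fixed, we put
$$H^3(-)=H^3_{\text{ét}}(-,\mathbb Q_\ell/\mathbb Z_\ell(2)),\qquad NH^3(X)=\ker[H^3(X)\to H^3(k(X))].$$

For $\chi\in H^1(k,\mathbb Z/\ell)$ and $b,t\in k^*$, we denote the cup products by $(\chi,b)\in H^2(k,\mu_\ell)$ and $(\chi,b,t)\in H^3(k,\mu_\ell^{\otimes2})$. The last group injects into $H^3(k)$ by [MS82].

## 2. Galois cohomology and divisible symbols

Call a triple $\chi,b,t$ *admissible* if:

- $\chi$ lifts to $H^1(k,\mathbb Z/\ell^2)$;
- $(\chi,b,t)\ne0$;
- $(\chi,b',t)\in H^3(k)_{\rm div}$ for every $b'\in k^*$.

If $\chi$ lifts to a continuous homomorphism $\psi\colon G\to\mathbb Z_\ell$, only the second condition needs checking. Indeed, $(\chi,b',t)$ then lies in the image of the map $\mathbb Q_\ell/\mathbb Z_\ell\to H^3(k)$ given by $a\mapsto a\psi\cup b'\cup t$.

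**Lemma 2.1.** *If $k$ is finitely generated and is not a number field, it has an admissible triple in which $\chi$ lifts to $\mathbb Z_\ell$.*

*Proof.* Let $\chi$ define the first layer of the cyclotomic $\mathbb Z_\ell$-extension of $k$. Choose a regular scheme of finite type over $\mathbb Z[1/\ell]$ with function field $k$ on which $\chi$ is unramified. It has dimension at least $2$. By Chebotarev's theorem, $\chi$ is nonzero at some closed point.

Let $t,b$ be part of a regular system of parameters of the local ring $R$ at that point. Take the residue of $(\chi,b,t)$ along $t=0$, and then along $b=0$. Up to sign, the result is the restriction of $\chi$ to the fraction field of the regular local ring $R/(t,b)$. This is nonzero. ∎

**Lemma 2.2.** *If $\mathrm{cd}_\ell(k(\sqrt{-1}))\ge3$, some finite extension of $k$ has an admissible triple.*

*Proof.* By [Ser65], the field $k(\mu_{4\ell^2})$ also has $\mathrm{cd}_\ell\ge3$. So it has a finite extension $F$ with $H^3(F,\mathbb Z/\ell)\ne0$. By the norm residue theorem [Voe11], some symbol $(\chi,b,t)$ is nonzero over $F$. By Kummer theory, $\chi$ lifts to $\mathbb Z/\ell^2$. We are therefore done if $H^3(F)$ is divisible.

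Put $F_\infty=F(\mu_{\ell^\infty})$. The group $H^3(F_\infty)\simeq K_3^M(F_\infty)\otimes\mathbb Q_\ell/\mathbb Z_\ell$ is divisible, so we may assume $F_\infty\ne F$. Then $F_\infty/F$ is a $\mathbb Z_\ell$-extension. Let $F_n$ be its layers, let $\Gamma_n=\mathrm{Gal}(F_\infty/F_n)$, and let $\chi_n$ define $F_{n+1}/F_n$. A nonzero symbol $(\chi_n,b,t)$ over $F_n$ gives an admissible triple. So assume that all these symbols vanish.

Let $M=H^3(F_\infty,\mathbb Z/\ell)$. Since $\mathrm{cd}(\Gamma_n)=1$, the Hochschild–Serre spectral sequence gives
$$\ker[H^4(F_n,\mathbb Z/\ell)\to H^4(F_\infty,\mathbb Z/\ell)]=H^1(\Gamma_n,M)\simeq M_{\Gamma_n}.$$
If $m$ is a symbol of degree $3$ over $F_n$, then $\chi_n\cup m$ corresponds to the class of $\pm m$. By our assumption this class is zero. Such symbols, for varying $n$, generate $M$. Hence $M_{\Gamma_0}=0$, and $H^4(F,\mathbb Z/\ell)$ injects into $H^4(F_\infty,\mathbb Z/\ell)$.

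The boundary map embeds $H^3(F)/\ell$ in $H^4(F,\mu_\ell^{\otimes2})$, and its image dies over $F_\infty$. So $H^3(F)$ is divisible. ∎

The next lemma is used only in §7.

**Lemma 2.3.** *Let $T$ be a finitely generated $\mathbb Z_\ell$-module with a continuous action of $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$. The map $H^i_{\rm cont}(\mathbb Q,T)\to H^i_{\rm cont}(\mathbb R,T)$ is bijective for $i\ge3$ and surjective for $i=2$.*

*Proof.* For finite modules, bijectivity for $i\geq 3$ is [NSW08, (8.6.10)]. By [NSW08, (2.7.5)], it passes to $T$ if the systems $H^{i-1}(\mathbb Q,T/\ell^n)$ satisfy the Mittag-Leffler condition. For $i\ge4$ these groups are finite. For $i=3$, the cokernel of $H^2(\mathbb Q,T/\ell^m)\to H^2(\mathbb Q,T/\ell^n)$ embeds in $H^3(\mathbb R,\ell^nT/\ell^mT)$, whose order is bounded independently of $m$.

Surjectivity for $i=2$ follows by dimension shifting along the surjection $\mathrm{Ind}_{\mathbb Q(\sqrt{-1})}^{\mathbb Q}T\to T$. ∎

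## 3. Torsion cycles of codimension two

### 3.1. The kernel of the cycle map

Let $X$ be a smooth projective geometrically integral $k$-variety. We use three known facts.

**(F1)** The Bockstein map $\beta\colon H^3(X)\to H^4_{\rm cont}(X,\mathbb Z_\ell(2))$ has kernel $H^3(X)_{\rm div}$ [Jan88, Thm. 5.14].

**(F2)** There is a surjection $\rho\colon NH^3(X)\to CH^2(X)\{\ell\}$ with divisible kernel such that $\mathrm{cl}^2\circ\rho=\pm\beta$. This goes back to Bloch, Merkurjev–Suslin and [CTSS83]. In this form it is [AS23, Thm. 1.1 and Lemma 4.7].

**(F3)** A class in $NH^3(X)$ restricts to zero at every point of $X$ [BO74].

Put
$$\Delta(X)=\ker[H^3(k)\to H^3(k(X))],\qquad \partial\colon\Delta(X)\to CH^2(X)\{\ell\},\quad\alpha\mapsto\rho(\alpha_X).$$
By (F3), $\Delta(X)$ is killed by the degree of any zero-cycle on $X$. We shall work under the following hypothesis.

**(H)** *$X$ is smooth, projective and rationally connected, and either $k$ is finitely generated or $\dim X\le2$.*

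**Lemma 3.1.** *Under (H), one has $\ker\rho=NH^3(X)_{\rm div}$, and the map $NH^3(X)_{\rm div}\oplus H^3(k)_{\rm div}\to H^3(X)_{\rm div}$ is surjective.*

*Proof.* By [BS83], some positive multiple $n$ of the diagonal is rationally equivalent to $X\times z+\Gamma$. Here $z$ is a zero-cycle, and $\Gamma$ comes from $\tilde D\times X$, where $\tilde D$ is a resolution of a divisor of $X$.

Multiplication by $n$ on $CH^2(X)$ therefore factors through $\mathrm{Pic}(\tilde D)$. This group has finite torsion if $k$ is finitely generated. If $X$ is a surface, $CH^2(X)_{\rm tors}$ is killed by the degree of an extension over which $X$ becomes rational. In all cases $CH^2(X)_{\rm tors}$ has finite exponent. With (F2), this proves the first assertion.

The same decomposition shows that the cokernel of $\phi\colon NH^3(X)\oplus H^3(k)\to H^3(X)$ is killed by $n$. So is its kernel, which is isomorphic to $\Delta(X)$, since $\deg z=n$. Hence there is a homomorphism $\phi'$ in the opposite direction with $\phi\phi'=n^2$. This proves the second assertion. ∎

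**Proposition 3.2.** *Under (H), one has $\mathrm{Ker}_\ell(X)=\partial\big(\Delta(X)\cap H^3(k)_{\rm div}\big)$.*

*Proof.* Let $\xi\in NH^3(X)$. By (F1) and (F2), $\mathrm{cl}^2(\rho\xi)=0$ if and only if $\xi\in H^3(X)_{\rm div}$. By Lemma 3.1, this means that $\xi=\xi'+\alpha_X$ with $\rho\xi'=0$ and $\alpha\in H^3(k)_{\rm div}$. Such an $\alpha$ lies in $\Delta(X)$, and $\rho\xi=\partial\alpha$. ∎

### 3.2. Upper bounds

**Theorem 3.3.** *Assume (H).*

(a) *If $\mathrm{cd}_\ell(k(\sqrt{-1}))\le2$ or $\ell>\dim X+1$, then $\mathrm{Ker}_\ell(X)=0$.*

(b) *If $X$ is a surface, then $6\,\partial=0$. In particular $6\,\mathrm{Ker}_\ell(X)=0$.*

*Proof.* (a) In the first case $H^3(k)$ is killed by $2$, so $H^3(k)_{\rm div}=0$. In the second case, apply Riemann–Roch to $\chi(X,\mathcal O_X)=1$, as in [ELW15]. The denominator of the Todd polynomial of degree $\dim X$ involves only primes at most $\dim X+1$. So $X$ has a zero-cycle of degree prime to $\ell$, and $\Delta(X)=0$.

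(b) By Noether's formula, $X$ has a zero-cycle of degree $12$. It remains to show that $2\partial=0$ for $\ell=2$.

By Lemma 3.1, $\partial\alpha=0$ means $\alpha_X\in NH^3(X)_{\rm div}$. This condition is preserved by dominant pull-back. By corestriction, it can be checked after an extension of odd degree. We may therefore assume that $X$ is minimal, so that it is a conic bundle over a conic $B$ or a del Pezzo surface [Isk79]. Let $\alpha\in\Delta(X)$.

For a conic bundle, the generic fibre has a zero-cycle of degree $2$. So $2\alpha\in\Delta(B)$, and we conclude from $CH^2(B)=0$.

For a del Pezzo surface, $\alpha$ is killed by the degree. Only degrees $8$ and $4$ remain. In degree $8$, $X$ is a form of $\mathbb P^1\times\mathbb P^1$. Then $K_0(X)$ is torsion-free [Pan94] and contains $CH^2(X)$ [Ful98, Ex. 15.3.6], so $\partial=0$.

In degree $4$, after an extension of odd degree, the pencil of quadrics defining $X\subset\mathbb P^4$ contains a quadric of rank $4$. Projection from its vertex makes $X$ a double cover of a smooth quadric surface $W$. Then $2\alpha\in\Delta(W)$, and the previous case applies to $W$. ∎

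### 3.3. Two criteria for the injectivity of $\partial$

The first criterion is in the spirit of the exact sequence of Colliot-Thélène–Raskind and Kahn recalled in [CTSc22, Thm. 4.1].

**Lemma 3.4.** *Let $k$ be finitely generated, and let $X$ be smooth, projective and geometrically rational. Suppose that some $G$-stable set of divisors on $\bar X$ gives a basis of $\mathrm{Pic}(\bar X)$. Then $\partial$ is injective.*

*Proof.* The set of divisors defines an étale $k$-algebra $\Lambda$ and a divisor $D$ on $X_\Lambda$. Consider the maps
$$m_i\colon H^i(\Lambda,\mathbb Q_\ell/\mathbb Z_\ell(1))\to H^{i+2}(X,\mathbb Q_\ell/\mathbb Z_\ell(2)),\qquad a\mapsto\mathrm{cores}_{\Lambda/k}(a\cup[D]).$$
With coefficients $\mathbb Q_\ell/\mathbb Z_\ell(2)$, the group $H^1(\bar X)$ vanishes and $H^2(\bar X)=\mathrm{Pic}(\bar X)\otimes\mathbb Q_\ell/\mathbb Z_\ell(1)$. By Shapiro's lemma, the source of $m_i$ is the term $E_2^{i,2}$ of the Hochschild–Serre spectral sequence, and $m_i$ lifts this term to the abutment. Taking $i=0$ shows that $H^3(k)\to H^3(X)$ is injective. Taking $i=1$ then gives
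$$\ker[H^3(X)\to H^3(\bar X)]=H^3(k)\oplus\mathrm{im}(m_1).$$

The group $\mathrm{im}(m_1)$ is divisible and lies in $NH^3(X)$. The group $H^3(\bar X)^G$ is finite by Deligne's theorem on weights; see [CTR85, §1]. Hence $NH^3(X)_{\rm div}$ lies in $\Delta(X)\oplus\mathrm{im}(m_1)$. As $\Delta(X)$ has finite exponent, Lemma 3.1 gives $\ker\rho=\mathrm{im}(m_1)$. ∎

**Lemma 3.5.** *Let $X$ be a smooth projective geometrically integral surface. Suppose that it has a zero-cycle $h$ of degree $\ell$ whose class in $H^4(X,\mu_\ell^{\otimes2})$ is zero. Then $\partial$ is injective.*

*Proof.* Write $\mathrm{cl}^2(h)=\ell\theta$ in $H^4_{\rm cont}(X,\mathbb Z_\ell(2))$. Let $\mathrm{tr}_X$ denote push-forward to $\mathrm{Spec}\,k$. Then $\mathrm{tr}_X\theta=1$, so the map
$$\sigma\colon H^3(X)\to H^3(k),\qquad\xi\mapsto\mathrm{tr}_X(\xi\cup\theta)$$
satisfies $\sigma(\alpha_X)=\alpha$. The map $\ell\sigma$ is evaluation on $h$, which kills $NH^3(X)$ by (F3). Since $\ker\rho$ is divisible, $\sigma$ vanishes on it. So $\partial\alpha=0$ implies $\alpha=0$. ∎

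## 4. Reduced norm hypersurfaces

We cut the Merkurjev–Suslin variety $\mathrm{Nrd}(x)=t$ by a general translate of a maximal subfield.

**Proposition 4.1.** *Let $k$ be finitely generated, let $\ell\ge5$, and let $\alpha=(\chi,b,t)\ne0$. There is a smooth projective geometrically rational variety $X$ of dimension $\ell-1$ with $\alpha\in\Delta(X)$ and $\partial\alpha\ne0$.*

*Proof.* Let $K/k$ be the extension defined by $\chi$, and let $A\supset K$ be the cyclic algebra of class $(\chi,b)$. For $c\in A$, let $Z_c$ be the closure in $M=R_{K/k}\mathbb P^1$ of the affine hypersurface
$$\mathrm{Nrd}(\xi+c)=t,\qquad\xi\in R_{K/k}\mathbb A^1.$$
Over $\bar k$, identify $A$ with a matrix algebra and $K$ with its diagonal. Then $\bar M=(\mathbb P^1)^\ell$, with coordinates $\xi_i=x_i/y_i$, and $\bar Z_c$ is the divisor of multidegree $(1,\dots,1)$ given by
$$\det\big(\mathrm{diag}(x_i)+\mathrm{diag}(y_i)\,c\big)=t\,y_1\cdots y_\ell.\tag{4.1}$$

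Let $\mathcal Z\subset\bar M\times\mathbb A^{\ell^2}$ be the total space of this family. Stratify the ambient space by the set $I=\{i:y_i=0\}$. If $I=\emptyset$, the matrix $\xi+c$ is invertible on $\mathcal Z$, so the differential of (4.1) with respect to $c$ is nonzero.

If $I\ne\emptyset$, equation (4.1) restricts to the vanishing of the principal minor of $\xi+c$ indexed by the complement of $I$. Its differential with respect to $c$ vanishes only where that submatrix has corank at least $2$. This locus is empty or has codimension $4$ in the stratum.

So $\mathrm{Sing}(\mathcal Z)$ has codimension at least $5$ in the ambient space. By generic smoothness, we can choose $c\in A$ such that $Z=Z_c$ is smooth outside a subset of codimension at least $4$ in $Z$.

The ample divisor $\bar Z$ is connected and normal, hence integral. It is rational, since its affine equation has degree one in $\xi_1$. Being a local complete intersection which is regular in codimension $3$, it is locally factorial [SGA2, XI, Cor. 3.14]. The Grothendieck–Lefschetz theorem [SGA2, XII, Cor. 3.6] gives $\mathrm{Pic}(\bar M)\simeq\mathrm{Pic}(\bar Z)$.

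Let $X\to Z$ be a projective resolution over $k$. The pull-backs of the divisors $y_i=0$, together with the exceptional prime divisors, form a $G$-stable basis of $\mathrm{Pic}(\bar X)$. By Lemma 3.4, $\partial$ is injective.

Finally, $t$ is a reduced norm of $A_{k(X)}$, hence a norm from a splitting field of this algebra. The projection formula gives $\alpha\in\Delta(X)$. ∎

## 5. Cyclic covers branched along a curve of genus one

The Lefschetz theorem is not available in the construction of §4 when $\ell\le3$, and we use Lemma 3.5 instead. In this section $\ell\in\{2,3\}$. We fix a nonzero $\chi\in H^1(k,\mathbb Z/\ell)$ with a lift $\tilde\chi\in H^1(k,\mathbb Z/\ell^2)$. Let $K/k$ be the extension defined by $\chi$.

### 5.1. The curves

Let $u\in k$ and $v=1-u$. Consider the following curve $E$, with the points $Q$ and $P=(0,0)$:
$$\begin{aligned}
\ell=2:&\quad y^2=x(x+u^2)(x+v^2),&&Q=(uv,\,uv);\\
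\ell=3:&\quad y^2+(u^3-3u^2+1)xy-u^3v^3y=x^3,&&Q=(u^2v,\,u^4v).
\end{aligned}$$
These are forms of classical families [Kub76]. We exclude the finitely many $u$ for which $E$ is singular. The point $P$ has order $\ell$, and translation by $P$ is given respectively by
$$(x,y)\mapsto\Big(\frac{u^2v^2}{x},-\frac{u^2v^2y}{x^2}\Big),\qquad(x,y)\mapsto\Big(\frac{u^3v^3y}{x^2},-\frac{u^6v^6y}{x^3}\Big).\tag{5.1}$$

For $\ell=2$, the tangent at $Q$ is $y=x$, which passes through $P$. For $\ell=3$, it has slope $u^2(1+v)$ and passes through $Q+P=(u^3v^2,-u^4v^4)$. In both cases $\ell Q=-P$.

Let $C$ and $C'$ be the twists of $E$ by the translation cocycles $\chi\cdot P$ and $-\tilde\chi\cdot Q$. Multiplication by $\ell$ descends to an $E[\ell]$-torsor $C'\to C$. The subset $\langle P\rangle\subset C(\bar k)$ is a Galois orbit. It defines a closed point $D\in C$ of degree $\ell$.

For $R\in E(k)$ with $x(R)\ne0,\infty$, put $b(R)=x(R)$ if $\ell=2$, and $b(R)=y(R)$ if $\ell=3$. Thus $b(Q)\equiv uv$ modulo $k^{*\ell}$. The next lemma is a case of the known description of relative Brauer groups of cyclic twists [CK12].

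**Lemma 5.1.** *The class $(\chi,b(R))$ vanishes over $k(C)$.*

*Proof.* Put $m=y(R)/x(R)$ and $g=(y-mx)/(x-x(R))$, viewed in $K(E)=K(C)$. Its divisor is $(P)-(O)+(-R-P)-(-R)$. Hence
$$N_{K(C)/k(C)}(g)=\prod_{j=0}^{\ell-1}g(\,\cdot+jP)$$
is constant. Letting the argument tend to $O$ and using (5.1), we find the value $u^2v^2/x(R)$ if $\ell=2$, and $-u^6v^6y(R)/x(R)^3$ if $\ell=3$. So $b(R)$ is a norm from $K(C)$. ∎

**Lemma 5.2.** *There is a class $\eta\in H^2(C,\mu_\ell)$ with $\mathrm{tr}_C\,\eta=1$ in $\mathbb Z/\ell$ and $\eta|_D=0$.*

*Proof.* Let $S_1=P,S_2$ be a basis of $E[\ell](\bar k)$. We choose a $G$-equivariant bilinear map $e\colon E[\ell]\times E[\ell]\to\mu_\ell$ with
$$e(P,P)=1,\qquad e(S_1,S_2)\ne e(S_2,S_1).$$
For $\ell=3$, take the Weil pairing. For $\ell=2$ the module $E[2]$ is constant; take $e(S_1,S_2)=-1$, and $1$ on the other three pairs of basis vectors.

Let $\gamma\in H^1(C,E[\ell])$ be the class of $C'\to C$, and put $\eta=e_*(\gamma\cup\gamma)$. Over $\bar k$ we have $\gamma=\gamma_1\otimes S_1+\gamma_2\otimes S_2$. Since $\bar C'$ is connected, $\gamma_1,\gamma_2$ form a basis of $H^1(\bar C,\mathbb Z/\ell)$. The cup product on this group is alternating and nondegenerate, so $\eta_{\bar C}\neq0$. After a change of sign, $\mathrm{tr}_C\,\eta=1$.

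The subset $\langle Q\rangle\subset C'(\bar k)$ is Galois-stable and is a $\langle P\rangle$-torsor over $D$. So $\gamma|_D$ comes from $H^1(D,\langle P\rangle)$. As $e(P,P)=1$, we get $\eta|_D=0$. ∎

### 5.2. The surfaces

We define an embedding $i\colon C\to W$ into a $k$-rational surface.

- For $\ell=3$, the linear system $|D|$ embeds $C$ in $W=\mathbb P^2$ as a cubic.
- For $\ell=2$, it presents $C$ as a double cover $y^2=q(s)$ of $\mathbb P^1$. This curve lies in the total space of $\mathcal O(2)$, which we compactify to $W=\mathbb P(\mathcal O\oplus\mathcal O(2))$.

In both cases $i^*\mathrm{Pic}(W)=\mathbb Z D$ and $\mathcal O_W(C)=\mathcal L^{\otimes\ell}$ for a line bundle $\mathcal L$.

Choose $w_0\in(W\setminus C)(k)$ and a rational section $\lambda$ of $\mathcal L$ which is invertible at $w_0$. Normalize the equation $f\in H^0(W,\mathcal L^{\otimes\ell})$ of $C$ so that the function $\varphi=f/\lambda^\ell$ equals $1$ at $w_0$. For $t\in k^*$, let $\pi\colon X\to W$ be the cyclic cover
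$$w^\ell=t\,f.$$
The surface $X$ is smooth and projective. It is a conic bundle over $\mathbb P^1$ for $\ell=2$ and a cubic surface for $\ell=3$. So it is geometrically rational.

**Proposition 5.3.** *The group $\Delta(X)$ contains all the symbols $(\chi,b(R),t)$, and $\partial$ is injective.*

*Proof.* The divisor of $\varphi$ is congruent to $C$ modulo $\ell$. By Lemma 5.1, the symbol $(\chi,b(R),\varphi)$ is unramified on $W$. Since $W$ is $k$-rational, it comes from $k$. Evaluation at $w_0$ shows that it is zero. As $t\varphi$ is an $\ell$-th power in $k(X)$, the first assertion follows.

By the projective bundle formula, a class $\xi\in H^4(W,\mu_\ell^{\otimes2})$ is determined by
$$\mathrm{tr}_W\,\xi\in\mathbb Z/\ell,\qquad\mathrm{tr}_W(\xi\cup c_1(\mathcal M))\in H^2(k,\mu_\ell)\ \ (\mathcal M\in\mathrm{Pic}\,W),\qquad\xi|_{w_0}\in H^4(k,\mu_\ell^{\otimes2}).$$
For the class $[w_0]$, these are $1,0,0$. They are the same for $i_*\eta$: the second is a multiple of $\mathrm{cores}(\eta|_D)=0$, and the third vanishes because $w_0\notin C$. Hence $[w_0]=i_*\eta$.

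Now $i_*\eta$ is the image of the cup product of $\eta$ with the local class of $C$ in $H^2_C(W,\mu_\ell)$. This local class pulls back to zero on $X$, since $\pi^*C$ is $\ell$ times a divisor. So the zero-cycle $\pi^{*}w_0$, of degree $\ell$, has trivial class modulo $\ell$. Lemma 3.5 applies. ∎

**Corollary 5.4.** *Let $\ell\in\{2,3\}$. If $k$ has an admissible triple, then $\mathrm{Ker}_\ell(X)\ne0$ for some smooth projective geometrically rational surface $X/k$.*

*Proof.* Let $\chi,b,t$ be admissible. We first find $u$, outside any given finite set, with $(\chi,u(1-u),t)\ne0$. Let $a\in k$ be general.

For $\ell=2$, take $u=ba^2/(1+ba^2)$. Then $u(1-u)\equiv b$ modulo squares. For $\ell=3$, put
$$u_1=\frac{a(b-a)}{b(a-1)},\qquad u_2=\frac{b-a}{a(a-1)}.\qquad\text{Then}\quad\frac{u_1(1-u_1)}{u_2(1-u_2)}=b\Big(\frac ab\Big)^3.$$
Both $u_1$ and $u_2$ are nonconstant functions of $a$, and one of them has the required property.

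Let $X$ be the surface attached to $u$ and $t$. By Proposition 5.3, the nonzero class $\alpha=(\chi,b(Q),t)$ lies in $\Delta(X)$, and $\partial\alpha\ne0$. By admissibility, $\alpha\in H^3(k)_{\rm div}$. Proposition 3.2 concludes. ∎

## 6. The cases of injectivity in codimension two

*Proof of Theorem A.* Clearly (1) implies (2). If $k$ is a number field, then $\mathrm{cd}_\ell(k(\sqrt{-1}))=2$. So Theorem 3.3(a) shows that (2) implies (3).

Assume (3). Lemma 2.1 gives an admissible triple. For $\ell\le3$, Corollary 5.4 gives an example of dimension $2$. For $\ell\ge5$, Propositions 4.1 and 3.2 give one of dimension $\ell-1$. To reach dimension $d$, multiply by a projective space. Pull-back to the product is injective on $CH^2$ and commutes with $\mathrm{cl}^2$. ∎

*Proof of Theorem B.* Part (1) is Theorem 3.3(b). In part (2), sufficiency is Theorem 3.3(a), and necessity follows from Lemma 2.2 and Corollary 5.4. ∎

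**Examples 6.1.** Take $k=\mathbb Q(t)$, and let $\chi$ define the first layer $K$ of the cyclotomic $\mathbb Z_\ell$-extension of $\mathbb Q$. If $u\in\mathbb Q$ and $(\chi,uv)\ne0$, then $(\chi,uv,t')\ne0$ for all $t'\in t^{-1}\mathbb Q^*$. So the normalization of $f$ plays no role.

For $\ell=2$ we have $K=\mathbb Q(\sqrt2)$. Take $u=3/2$, so that $uv=-3/4$; the prime $3$ is inert in $K$. The functions $m=y/x$ and $n=x-u^2v^2/x$ change sign under translation by $P$, and satisfy $n^2=(m^2-1)(m^2-4)$. Twisting, we find $\mathrm{Ker}_2\ne0$ for the Châtelet surface
$$y^2-tw^2=2(s^2-2)(s^2-8).$$
It has the same shape as the surface of [CTSa83] used in [CTSc22].

For $\ell=3$ we have $K=\mathbb Q(\cos\frac{2\pi}9)$. Take $u=-1$, so that $uv=-2$; the prime $2$ is inert in $K$. In the coordinates $(\xi_0:\xi_1:\xi_2)=(8:y:3x-y-8)$, the curve $E$ is
$$27\xi_0\xi_1\xi_2+8(\xi_0+\xi_1+\xi_2)^3=0.$$
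Translation by $P$ permutes the $\xi_j$ cyclically. Twisting gives the cubic surface of the introduction.

**Remark 6.2.** The kernel can have arbitrarily large rank for surfaces. In these examples, let $R_1,\dots,R_r$ be the tautological points of $E$ over $k'=k(E^r)$. The symbols $(\chi,b(R_j),t')$ extend to classes on $E^r$. Evaluation at the points $(O,\dots,Q,\dots,O)$ shows, by (F3), that they are linearly independent. Propositions 5.3 and 3.2 then give $(\mathbb Z/\ell)^r\subset\mathrm{Ker}_\ell(X_{k'})$.

## 7. Zero-cycles on fibrations over the projective line

We now prove Theorem C. By [Cas76], $k$ embeds in $\mathbb Q_p$ for some prime $p>\max(\ell,r)$. It suffices to construct cycles whose classes vanish over $\mathbb Q$ and which remain independent over $\mathbb Q_p$.

Choose a real cyclic extension $K/\mathbb Q$ of degree $\ell$ in which $p$ is inert, and let $\chi$ be its character. For example, take $K\subset\mathbb Q(\mu_q)$, where $q\equiv1\pmod{2\ell}$ is a prime modulo which $p$ is not an $\ell$-th power.

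### 7.1. The construction

Put
$$F=\mathbb Q(s),\qquad\tau=\frac1p+\sum_{j=0}^r\frac1{(s-j)^\ell},\qquad L=F[g]/(g^2-\tau g+1).$$
Let $F_j=\mathbb Q((s-j))$. Let $\hat F$ be the completion of $\mathbb Q_p(s)$ for the Gauss valuation; its residue field is $\mathbb F_p(s)$. Hensel's lemma gives two facts about $g^2-\tau g+1$.

(i) Its roots lie in $F_j^{*\ell}$, for each $j=0,\dots,r$.

(ii) It has a root in $p^{-1}\hat F^{*\ell}$.

It follows that $\tau^2-4$ is not a square in $\bar{\mathbb Q}(s)$. Otherwise, by (i), the roots would lie in $F$ and have divisors divisible by $\ell$. Again by (i), they would be $\ell$-th powers in $F$, contradicting (ii).

We define an $F$-variety $Y$ of dimension $d-1$.

If $\ell=2$, write $K=\mathbb Q(\sqrt a)$, and let $Y\subset\mathbb P^3_F$ be the quadric
$$x^2-ay^2=(\tau+2)z^2-a(\tau-2)w^2.$$
Since $g(\tau\pm2)=(g\pm1)^2$, this becomes over $L$ the quadric defined by the norm form of the quaternion algebra $(a,g)$.

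If $\ell$ is odd, let $T=\{x+yg:\ x^2+\tau xy+y^2=1\}$ be the norm one torus of $L/F$, and put
$$Y=\{\xi\in R_{KF/F}T:\ N_{K/\mathbb Q}(\xi)=g\}.$$
Over $K(s)$ this is isomorphic to $T^{\ell-1}$.

In both cases $Y$ is rational over $K(s)$, and $(\chi,g)$ vanishes over $L(Y)$. By (i), $Y(F_j)\ne\emptyset$. By (ii),
$$(\chi,p)\ \text{ vanishes over }\hat F(Y).\tag{7.1}$$

The same equations define a scheme over $B=\mathbb P^1_{\mathbb Q}\setminus\{0,\dots,r\}$. Let $\mathcal Y$ be the locus where it is smooth over $B$. Every fibre of $\mathcal Y\to B$ has a geometrically integral component. For $\ell=2$, this is because the quadrics have rank at least $3$. For odd $\ell$, the fibres of $T$ are connected except where $\tau=\pm2$, where they are $\{\pm1\}\times\mathbb G_a$. There we take the component on which all $\ell$ coordinates of $\xi$ have the same sign as $g$.

Let $\pi\colon V\to\mathbb P^1$ be a smooth projective compactification of $\mathcal Y$. A point of $Y(F_j)$ specializes to a point $x_j\in V(\mathbb Q)$ over $s=j$ at which $\pi$ is smooth. So every closed fibre of $\pi$ has a geometrically integral component of multiplicity one.

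Since $V_K$ is $K$-rational, the group $A_0(V)$ of zero-cycle classes of degree zero is killed by $\ell$. Since $K$ is real, $A_0(V_{\mathbb R})=0$.

### 7.2. Vanishing of the cycle classes

**Lemma 7.1.** *The Galois module $\mathrm{Pic}(\bar V)\otimes\mathbb Z_\ell$ is a permutation module.*

*Proof.* Put $Y'=Y_{\bar{\mathbb Q}(s)}$, and recall that $\tau^2-4$ is not a square in $\bar{\mathbb Q}(s)$. For $\ell=2$, the group $\mathrm{Pic}(Y')$ is therefore generated by the hyperplane class. For odd $\ell$, $Y'$ is an anisotropic torus split by a quadratic extension, so $\mathrm{Pic}(Y')$ is killed by $2$. In both cases the units on $Y'$ lie in $\bar{\mathbb Q}(s)^*$.

Let $\mathcal D$ be the group of divisors of $\bar V$ that do not meet $Y'$. There is an exact sequence
$$0\to\mathcal D/\mathrm{div}\,\bar{\mathbb Q}(s)^*\to\mathrm{Pic}(\bar V)\to\mathrm{Pic}(Y')\to0.$$
Choose, Galois-equivariantly, one component of multiplicity one in each geometric fibre. The other prime divisors in $\mathcal D$, together with the class of a fibre, form a Galois-stable basis of the left-hand group. For $\ell=2$, the hyperplane class splits the sequence. ∎

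**Proposition 7.2.** *The map $\mathrm{cl}^d$ vanishes on $A_0(V)$.*

*Proof.* Consider the Hochschild–Serre spectral sequence
$$E_2^{i,j}=H^i_{\rm cont}(\mathbb Q,H^j(\bar V,\mathbb Z_\ell(d)))\Longrightarrow H^{i+j}_{\rm cont}(V,\mathbb Z_\ell(d)).$$
As $\bar V$ is rational, Poincaré duality gives
$$H^{2d-1}(\bar V,\mathbb Z_\ell)=0,\qquad H^{2d-2}(\bar V,\mathbb Z_\ell(d))=\mathrm{Hom}(\mathrm{Pic}\,\bar V,\mathbb Z_\ell(1)).$$
By Lemma 7.1, $E_2^{2,2d-2}$ is a sum of groups $H^2_{\rm cont}(k',\mathbb Z_\ell(1))=T_\ell\mathrm{Br}(k')$ for number fields $k'$. It is torsion-free, and so is its subgroup $E_\infty^{2,2d-2}$. Hence $\mathrm{cl}^d(A_0(V))$ lies in the step $\mathrm{Fil}^3$ of the filtration on $H^{2d}_{\rm cont}(V,\mathbb Z_\ell(d))$. For odd $\ell$, this step is zero by Lemma 2.3.

Let $\ell=2$, and compare with the spectral sequence of $V_{\mathbb R}$. On the second page, the comparison map has two properties.

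- It is injective for $i+j=2d$ and $i\ge3$, by Lemma 2.3.
- It is surjective for $i+j=2d-1$. For $i=0$ both groups vanish. For $i=1$, use Lemma 7.1 and weak approximation at the real places. For $i\ge2$, use Lemma 2.3.

Every nonzero differential from total degree $2d-1$ lands in a column $i\ge3$. So the two properties pass together from each page to the next. Thus $\mathrm{Fil}^3$ injects into $H^{2d}_{\rm cont}(V_{\mathbb R},\mathbb Z_2(d))$. Since $A_0(V_{\mathbb R})=0$, the proposition follows. ∎

### 7.3. Independence of the cycles

We use the norm invariant for zero-cycles on fibrations over a curve, as in [CTSk93] and [PS95].

**Proposition 7.3.** *If $\sum_{j=1}^rn_j(x_j-x_0)=0$ in $CH_0(V_{\mathbb Q_p})$, then $\ell$ divides every $n_j$.*

*Proof.* Put $f=\prod_{j\ge1}((s-j)/s)^{n_j}$. Write the cycle as a sum of divisors of functions on curves, and push forward to $\mathbb P^1$. Vertical curves contribute zero, and we get
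$$f=c\prod_\nu N_{M_\nu/\mathbb Q_p(s)}(h_\nu),\qquad c\in\mathbb Q_p^*,\quad h_\nu\in M_\nu^*.$$
Here the $M_\nu$ are residue fields of closed points on the generic fibre of $V_{\mathbb Q_p}\to\mathbb P^1$.

Extend this generic fibre to $\hat F$. It is smooth and integral, so its Brauer group injects into that of its function field. By (7.1), $(\chi,p)$ vanishes at all its closed points. The projection formula gives $(\chi,p,f)=(\chi,p,c)$ over $\hat F$. The right-hand side is zero, because $\mathrm{cd}(\mathbb Q_p)=2$.

Taking the residue for the Gauss valuation, we get $(\chi,\bar f)=0$ over $\mathbb F_p(s)$. The points $0,\dots,r$ are distinct modulo $p$, so the residue at $s=j$ gives $n_j\chi=0$ in $H^1(\mathbb F_p,\mathbb Z/\ell)$. Since $p$ is inert in $K$, $\ell$ divides $n_j$. ∎

*Proof of Theorem C.* The cycles $x_j-x_0$ are killed by $\ell$. By Proposition 7.2 their classes vanish over $\mathbb Q$, hence over $k$. By Proposition 7.3 they are linearly independent over $\mathbb Z/\ell$ in $CH_0(V_{\mathbb Q_p})$, hence in $CH_0(V_k)$. ∎
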